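\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Pm}{\mathbb P_m^\theta}
\newcommand{\Qk}{\mathbb Q_k}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{\sf Elementary Convergence Rates for\\ Metropolis-Hastings via Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metropolis-Hastings via Classification replaces an intractable likelihood by the output of a classifier. The central theorem of Kaji and Ro\v{c}kov\'a states that the resulting log-likelihood error, per observation, vanishes as fast as the classifier converges. We derive this theorem from Markov's inequality and one pointwise bound, and several of the original moment and tail conditions turn out to be unnecessary. The convergence rate of the classifier, which the original proof imports, is proved here as well, by a short chaining argument that needs no adaptive truncation. We also make precise the radius at which the remaining tail condition is needed, and we give a test-free proof of the companion theorem on posterior concentration, with a smaller inflation factor.
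\end{abstract}

\noindent{\bf Keywords:} {\em Bracketing Entropy, Classification, Likelihood-free Inference, Metropolis-Hastings Algorithm, Posterior Concentration.}

\section{Introduction}

When a model can be simulated but its density cannot be computed, a classifier can stand in for the likelihood. The odds reported by a classifier trained to separate observed from simulated data estimate a likelihood ratio, as in generative adversarial networks \cite{gan}. Kaji and Ro\v{c}kov\'a \cite{kr} insert this estimate into the Metropolis-Hastings acceptance probability and call the method MHC. Its stationary distribution is the posterior tilted by $e^{u_\theta}$, where the \emph{posterior residual} $u_\theta$ is the error in the log-likelihood. Their main result \cite[Theorem 4.1]{kr} is that $u_\theta/n=O_P(\delta_n)$, with $\delta_n$ the convergence rate of the classifier. A second result \cite[Theorem 4.4]{kr} turns a bound on $u_\theta$ into a concentration rate for the stationary distribution.

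The proof in \cite{kr} splits $u_\theta/n$ into a population term and an empirical process. The first is handled by a Taylor expansion with a case analysis of the remainder. The second needs a Hellinger bound on the Bernstein norm and two applications of a bracketing maximal inequality \cite[Lemma 3.4.3]{vw}. The rate of the classifier is taken from Kaji, Manresa and Pouliot \cite{kmp}. Wang, Kaji and Ro\v{c}kov\'a \cite{wkr} reuse the theorem for approximate Bayesian computation. Kaji \cite{kaji} has since found necessary and sufficient conditions for the Hellinger bounds on which this route depends.

Our proof needs neither the splitting nor those bounds. It suffices to cover the plausible classifiers by brackets of a single size $r\asymp\delta_n$ and to apply Markov's inequality to products of the endpoints, a device familiar from likelihood theory \cite{ws,bsw}. Passing to an endpoint costs $O(r)$, which is exactly the accuracy that the theorem asks for.

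To leave no work inside a citation, we also prove the rate theorem of \cite{kmp}. Results of this kind \cite{ws,vw} rest on chaining with adaptive truncation \cite{bass,oss,pollard}. Massart and N\'ed\'elec \cite{mn} dispense with truncation by passing to $L_1$ brackets. We keep $L_2$ brackets and chain along the running minimum of their upper ends. Every link after the first is then nonpositive, and a nonpositive variable with a second moment has a sub-Gaussian upper tail \cite{maurer}. We are not aware of an earlier use of this observation for bracketing. For the concentration theorem, we replace tests by the square-root argument of Walker \cite{walker}, which was adapted to rates in \cite{wlp}.

One hypothesis needs care. The tail condition of \cite{kr} is displayed for classifiers within distance $\delta_n$ of the oracle, and the proof there treats only such classifiers. The trained classifier, however, is only known to be within $O_P(\delta_n)$. If the condition is confined to radius exactly $\delta_n$, the conclusion can fail (Example \ref{ex}). Our theorem gives the conclusion when the condition holds at each constant multiple of $\delta_n$, and it also covers the case treated in \cite{kr} with no such extension.

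Section \ref{sec:setup} describes the likelihood estimate. Section \ref{sec:theory} states the results and Section \ref{sec:disc} discusses them. Complete proofs are in the Appendix.

\section{The Classifier and its Residual}\label{sec:setup}

Let $X_1,\dots,X_n$ be i.i.d.\ from $P_0=P_{\theta_0}$ and let $X_1^\theta,\dots,X_m^\theta$ be i.i.d.\ from $P_\theta$. Write $p_0,p_\theta$ for the densities and $\Pn,\Pm$ for the two empirical measures. A classifier is a measurable map $D:\mathcal X\to(0,1)$, and it is scored by
\[
\M(D)=\Pn\log D+\Pm\log(1-D).
\]
The population optimum is the oracle $D_\theta=p_0/(p_0+p_\theta)$, for which $(1-D_\theta)/D_\theta=p_\theta/p_0$. Substituting a trained classifier $\hat D=\hat D^\theta_{n,m}$ for the oracle multiplies the likelihood by $e^{u_\theta}$, where
\begin{equation}\label{eq:u}
u_\theta=n\,\Pn\Bigl(\log\frac{1-\hat D}{1-D_\theta}-\log\frac{\hat D}{D_\theta}\Bigr).
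\end{equation}
With a prior $\Pi_n$, the fixed generator version of MHC therefore targets
\begin{equation}\label{eq:post}
\Pi_n^\star(A)=\frac{\int_A\Lambda_\theta e^{u_\theta}\,d\Pi_n(\theta)}{\int_\Theta\Lambda_\theta e^{u_\theta}\,d\Pi_n(\theta)},
\qquad \Lambda_\theta=\prod_{i=1}^n\frac{p_\theta}{p_0}(X_i).
\end{equation}
In the random generator version, $e^{u_\theta}$ is averaged over the simulated data.

\section{Convergence Theory}\label{sec:theory}

\subsection{Rate of the Posterior Residual}

Fix $\theta$. Classifiers are drawn from a sieve $\cD_n$ and compared through
\[
d_\theta(D,D')^2=(P_0+P_\theta)\Bigl[(\sqrt D-\sqrt{D'})^2+(\sqrt{1-D}-\sqrt{1-D'})^2\Bigr].
\]
Let $\cD_{n,r}=\{D\in\cD_n:d_\theta(D,D_\theta)\le r\}$, and let $J_n(r)=J_{[]}(r,\cD_{n,r},d_\theta)$ be its bracketing integral (see Section \ref{app:not}). The rate $\delta_n$ is a bounded positive sequence.

\begin{asm}\label{a1}
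The ratio $n/m$ is bounded, and $\hat D\in\cD_n$ satisfies $\M(\hat D)\ge\M(D_\theta)-O_P(\delta_n^2)$. For some $\alpha<2$, the function $J_n$ has a majorant $\phi_n$ such that $\phi_n(r)/r^\alpha$ is nonincreasing and $\phi_n(\delta_n)\lesssim\delta_n^2\sqrt n$.
\end{asm}

This is Assumption 1 of \cite{kr}. As usual \cite[Theorem 3.4.1]{vw}, the bound at $\delta_n$ is understood to apply to the majorant, since the mere existence of a majorant would impose no rate. We use the entropy condition only through its consequence
\begin{equation}\label{eq:J}
J_n(K\delta_n)\le CK^\alpha\delta_n^2\sqrt k\qquad\text{for all }K\ge1\text{ and }k\in\{n,m\},
\end{equation}
where $C$ is a constant. The next statement is due to \cite{kmp}.

\begin{prop}\label{prop}
Under Assumption \ref{a1}, $d_\theta(\hat D,D_\theta)=O_P(\delta_n)$.
\end{prop}
\noindent\emph{Proof.} See Section \ref{app:prop}.\medskip

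Closeness in $d_\theta$ does not prevent $1-D$ from being extremely small on a small set. This is measured by
\[
\tau(D)=P_0\Bigl(\frac{1-D_\theta}{1-D}\Bigm|\frac{1-D_\theta}{1-D}\ge\frac{25}{16}\Bigr),
\]
with $\tau(D)=0$ when the conditioning event is null.

\begin{asm}\label{a2}
There is a constant $M$ such that
\begin{enumerate}[(i)]
\item $P_0(p_0/p_\theta)\le M$;
\item the brackets $[L,U]$ counted in Assumption \ref{a1} can be chosen to satisfy
\[
P_0\Bigl(\sqrt{\tfrac{1-L}{1-U}}-1\Bigr)^2\le M\,d_\theta(L,U).
\]
\end{enumerate}
In addition,
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\sup\{\tau(D):D\in\cD_{n,K\delta_n}\}=O(1)$ for each fixed $K\ge1$.
\end{enumerate}
\end{asm}

Assumption 2 of \cite{kr} contains three further conditions that we do not need: a bound on $P_0(p_0/p_\theta)^2$, a tail bound for $D_\theta/D$, and a bracket condition on $U/L$. It also asks for $o(d_\theta(L,U))$ in (ii). It displays (iii) with $K=1$, for a sequence $\delta_n$ as in Assumption \ref{a1}. Every multiple $K\delta_n$ is again such a sequence, and (iii) is the reading in which these multiples are included.

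\begin{thm}\label{main}
Under Assumptions \ref{a1} and \ref{a2},
\[
u_\theta/n=O_P(\delta_n).
\]
Without part (iii) of Assumption \ref{a2}, one still has
\begin{equation}\label{eq:main}
|u_\theta|/n\le\bigl(1+\tau(\hat D)\bigr)\,O_P(\delta_n).
\end{equation}
\end{thm}
\noindent\emph{Proof.} See Section \ref{app:main}.\medskip

If (iii) is known only for $K=1$, then \eqref{eq:main} gives the rate $\delta_n$ on the event $\{\hat D\in\cD_{n,\delta_n}\}$, which is the case treated in \cite{kr}. No argument can remove that restriction under the narrow reading, as the following example shows.

\begin{exa}[The radius matters]\label{ex}
Let $P_0=P_\theta$ be uniform on $[0,1]$, so that $D_\theta=1/2$. Take independent samples with $m=n$, and put $\delta_n=n^{-1/2}$. Let $\cD_n=\{1/2,D_n\}$, where $D_n=1-e^{-n}$ on $[0,1/n]$ and $D_n=1/2$ elsewhere, and let $\hat D$ maximize $\M$. Singleton brackets give $J_n(r)\le\sqrt2\,r$. Since $n\,d_\theta(D_n,D_\theta)^2\to4-2\sqrt2>1$, eventually $\cD_{n,\delta_n}=\{1/2\}$. So all the conditions of \cite{kr} hold at radius exactly $\delta_n$. With probability tending to $e^{-1}(1-e^{-1})$, the interval $[0,1/n]$ contains an observed point and no simulated point. On that event $\hat D=D_n$ and $u_\theta/n\le-n^{-1}\log(e^n-1)\to-1$.
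\end{exa}

\subsection{Concentration of the Stationary Distribution}

Let $h(p,q)^2=\int(\sqrt p-\sqrt q)^2$ and write $h(\theta,\theta')=h(p_\theta,p_{\theta'})$. Given $\varepsilon_n>0$, put
\[
B_n=\bigl\{\theta:\ P_0\log(p_0/p_\theta)\le\varepsilon_n^2,\ \ P_0\log^2(p_0/p_\theta)\le\varepsilon_n^2\bigr\}.
\]
The hypotheses below are those of \cite[Theorem 4.4]{kr}. The first two are conditions (3.2) and (3.4) of Ghosal and van der Vaart \cite{gv}, in the form used in \cite{kr}.

\begin{thm}\label{conc}
Let $\varepsilon_n\to0$, $n\varepsilon_n^2\to\infty$ and $\Pi_n(B_n)>0$. Suppose that, for sets $\Theta_n\subset\Theta$ and numbers $\widetilde C_n\ge0$,
\begin{gather}
\sup_{\epsilon>\varepsilon_n}\log N\bigl(\epsilon/36,\{\theta\in\Theta_n:h(\theta,\theta_0)<\epsilon\},h\bigr)\le n\varepsilon_n^2,\label{c1}\\
\frac{\Pi_n\bigl(\theta\in\Theta_n:j\varepsilon_n<h(\theta,\theta_0)\le2j\varepsilon_n\bigr)}{\Pi_n(B_n)}\le e^{n\varepsilon_n^2j^2/4}\quad\text{for all large integers }j,\label{c2}\\
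P\Bigl(\sup_{\theta\in\Theta}|u_\theta|/n>\widetilde C_n\varepsilon_n^2\Bigr)\to0,\label{c3}\\
\Pi_n(\Theta\setminus\Theta_n)/\Pi_n(B_n)=o\bigl(e^{-2(1+\widetilde C_n)n\varepsilon_n^2}\bigr).\label{c4}
\end{gather}
Then $\E\,\Pi_n^\star\bigl(\theta:h(\theta,\theta_0)>M_n\varepsilon_n\bigr)\to0$ for every $M_n\to\infty$ with $\widetilde C_n=o(M_n^2)$.
\end{thm}
\noindent\emph{Proof.} See Section \ref{app:conc}.\medskip

The statement in \cite{kr} requires $\widetilde C_n=o(M_n)$, so the inflation of the rate improves from $\widetilde C_n$ to $\widetilde C_n^{1/2}$.

\begin{rem}[Other tilts]
The proof uses nothing about $u_\theta$ beyond \eqref{c3}. It therefore applies to the random generator, and to any other likelihood estimate whose log-error satisfies \eqref{c3}.
\end{rem}

\section{Discussion}\label{sec:disc}

The two rates in Section 3.1 differ in difficulty. The residual is to be bounded at order $r\asymp\delta_n$, so brackets of size $r$ suffice. Locating the classifier means detecting a drift of order $r^2$, and this is the only place where we chain. Theorem \ref{main} concerns a fixed $\theta$, and the uniform bound \eqref{c3} remains a hypothesis, as it is in \cite{kr}. We have not revisited the quadratic expansion and the asymptotic normality results of \cite{kr}, which rest on separate differentiability assumptions.

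\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Notation}\label{app:not}

We write $Qf=\int f\,dQ$ and $\|f\|_Q^2=Qf^2$. The symbol $\Qk$ is the empirical measure of $k$ i.i.d.\ draws $Z_1,\dots,Z_k$ from $Q$. The symbols $P$ and $\E$ refer to all the randomness, and are outer where necessary. An $\epsilon$-bracket $[L,U]$ is the set of functions lying between measurable $L\le U$ that are at distance at most $\epsilon$. For classifiers, $0\le L\le U\le1$. With $N$ and $N_{[]}$ the covering and bracketing numbers,
\[
J_{[]}(r,\mathcal F,d)=\int_0^r\sqrt{1+\log N_{[]}(\epsilon,\mathcal F,d)}\,d\epsilon\ \ge\ r\sqrt{1+\log N_{[]}(r,\mathcal F,d)}.
\]
An empty $\cD_{n,r}$ needs no bound and is ignored.

For $D:\mathcal X\to[0,1]$, define
\[
a_D=\sqrt{D/D_\theta}\quad\text{on }\{p_0>0\},\qquad b_D=\sqrt{(1-D)/(1-D_\theta)}\quad\text{on }\{p_\theta>0\}.
\]
Then $a_D$ increases with $D$, $b_D$ decreases with $D$, and both equal $1$ at $D=D_\theta$. The densities of $P_0$ and $P_\theta$ with respect to $P_0+P_\theta$ are $D_\theta$ and $1-D_\theta$. Hence
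\begin{align}
\|a_D-a_{D'}\|_{P_0}^2+\|b_D-b_{D'}\|_{P_\theta}^2&\le d_\theta(D,D')^2,\label{eq:iso}\\
P_0(a_D-1)+P_\theta(b_D-1)&=-\tfrac12d_\theta(D,D_\theta)^2.\label{eq:drift}
\end{align}
The near-optimality of $\hat D$ in Assumption \ref{a1} reads
\begin{equation}\label{eq:basic}
\Pn\log a_{\hat D}+\Pm\log b_{\hat D}\ge-R_n,\qquad 0\le R_n=O_P(\delta_n^2).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{app:main}

\begin{lem}\label{markov}
Let $f_1,\dots,f_N\ge0$ be measurable and let $t>0$. With probability at least $1-e^{-t}$,
\[
\Qk\log f_j\le Qf_j-1+(\log N+t)/k\qquad\text{for all }j.
\]
\end{lem}
\begin{proof}
We have $\E\prod_{i}f_j(Z_i)=(Qf_j)^k\le e^{k(Qf_j-1)}$. Apply Markov's inequality and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) of Assumption \ref{a2} implies $P_0\ll P_\theta$. So $b_D$ is defined $P_0$-almost everywhere, and
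\[
u_\theta/n=2\,\Pn\log b_{\hat D}-2\,\Pn\log a_{\hat D}.
\]

Fix $K,t\ge1$ and put $r=K\delta_n$. Cover $\cD_{n,r}$ by a minimal number $N$ of $r$-brackets satisfying (ii). By \eqref{eq:J}, $1+\log N\le C^2r^2k$ for $k\in\{n,m\}$, so that $(\log N+t)/k\le\xi:=tC^2r^2$. Apply Lemma \ref{markov} four times. With probability at least $1-4e^{-t}$, every bracket $[L,U]$ of the cover satisfies
\begin{equation}\label{eq:four}
\begin{aligned}
\Pn\log a_U&\le P_0a_U-1+\xi,&\qquad \Pm\log b_L&\le P_\theta b_L-1+\xi,\\
\Pn\log b_L&\le P_0b_L-1+\xi,& \Pn\log(1/b_U)&\le P_0(1/b_U)-1+\xi.
\end{aligned}
\end{equation}

We now bound the four means for a bracket $[L,U]$ containing some $D\in\cD_{n,r}$. Both $L$ and $U$ are within $r$ of $D$, hence within $2r$ of $D_\theta$. By \eqref{eq:iso},
\[
P_0a_U-1\le2r,\qquad P_\theta b_L-1\le2r.
\]
The Cauchy--Schwarz inequality and (i) give $P_0|g|=P_\theta(|g|\,p_0/p_\theta)\le\sqrt M\|g\|_{P_\theta}$ for every $g$. Therefore
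\[
P_0|b_L-1|\le2\sqrt M\,r,\qquad P_0|b_U-1|\le2\sqrt M\,r.
\]
For the fourth mean, put $s=(1-b_U)_+\in[0,1]$, $\rho=b_L/b_U$ and $E=\{b_D\le4/5\}$. Since $b_L\ge b_D$, we have $1/b_U\le\rho/b_D$. Using $\rho^2/2\le1+(\rho-1)^2$ and $b_D^{-2}/2\le1+b_D^{-2}\one_E$, we get the pointwise bound
\begin{equation}\label{eq:point}
\frac1{b_U}-1\ \le\ \frac{s}{b_U}\ \le\ s\,\frac{\rho^2+b_D^{-2}}2\ \le\ 2s+(\rho-1)^2+b_D^{-2}\one_E.
\end{equation}
On $E$ we have $s\ge1-b_D\ge1/5$, so $P_0(b_D^{-2}\one_E)=\tau(D)P_0(E)\le5\tau(D)P_0s$. Also $P_0s\le2\sqrt M\,r$, and $P_0(\rho-1)^2\le Mr$ by (ii). Integrating \eqref{eq:point} yields
\[
P_0(1/b_U)-1\le\bigl(4\sqrt M+10\sqrt M\,\tau(D)+M\bigr)r.
\]

Suppose that \eqref{eq:four} holds and $\hat D\in\cD_{n,r}$. The bracket containing $\hat D$ has $a_{\hat D}\le a_U$ and $b_U\le b_{\hat D}\le b_L$, and we obtain
\begin{align*}
-2r-\xi-R_n&\ \le\ \Pn\log a_{\hat D}\ \le\ 2r+\xi,\\
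-\bigl(4\sqrt M+10\sqrt M\,\tau(\hat D)+M\bigr)r-\xi&\ \le\ \Pn\log b_{\hat D}\ \le\ 2\sqrt M\,r+\xi.
\end{align*}
The first lower bound combines \eqref{eq:basic} with $\Pm\log b_{\hat D}\le2r+\xi$. By Proposition \ref{prop}, large fixed $K$ and $t$ make the probability of these inequalities arbitrarily close to one for large $n$. Since $r+\xi+R_n=O_P(\delta_n)$, this proves \eqref{eq:main}. Under (iii), $\tau(\hat D)$ is bounded on the same event, and so $u_\theta/n=O_P(\delta_n)$.
\end{proof}

\begin{rem}[Uniformity over the ball]
The argument of \cite{kr} bounds the residual of every $D\in\cD_{n,\delta_n}$ at once. Under their full assumptions, so does ours. Take $K=1$ and apply \eqref{eq:point} also to $(a_L,a_D,a_U)$ in place of $(b_U,b_D,b_L)$. Lemma \ref{markov} for the functions $1/a_L$ then replaces the appeal to \eqref{eq:basic}, which is the only step specific to $\hat D$.
\end{rem}

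\section{Proof of Proposition \ref{prop}}\label{app:prop}

The lemma below is a likelihood-ratio inequality of the type in \cite[Theorem 1]{ws}, proved here without adaptive truncation.

\begin{lem}\label{chain}
Let $\mathcal F$ be a class of nonnegative measurable functions with $\|f-1\|_Q\le r$ for all $f\in\mathcal F$. Suppose that $J=J_{[]}(r,\mathcal F,\|\cdot\|_Q)\le r^2\sqrt k$. Then there is a random variable $W\ge0$ with $\E W\le12J/\sqrt k$ such that
\[
\Qk\log f\le Q(f-1)+W\qquad\text{for all }f\in\mathcal F.
\]
\end{lem}

\begin{proof}
Let $\psi(x)=x-1$ on $[0,1]$ and $\psi(x)=\log x$ on $[1,\infty)$. This function is increasing and $1$-Lipschitz, and $\log x\le\psi(x)\le x-1$.

For $j\ge0$, take a minimal cover of $\mathcal F$ by $N_j$ brackets of size $\epsilon_j=2^{-j}r$, and put $h_j=\sqrt{1+\log N_j}$. Then $rh_0\le J$ and $\sum_j\epsilon_jh_j\le2J$. Assign to each $f$ one bracket containing it at each level. Let $F_j$ be the pointwise minimum of the upper ends of its brackets at levels $0,\dots,j$. Thus
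\[
F_0\ge F_1\ge\dots\ge f,\qquad\|F_j-f\|_Q\le\epsilon_j.
\]
Define the links $g_0=\psi(F_0)$ and $g_j=\psi(F_j)-\psi(F_{j-1})$. We claim that
\begin{equation}\label{eq:mgf}
Qe^{\lambda g_j}\le1+\lambda Qg_j+2\lambda^2\epsilon_j^2
\end{equation}
for all $\lambda>0$ if $j\ge1$, and for $0<\lambda\le1$ if $j=0$.

For $j\ge1$ we have $0\le-g_j\le F_{j-1}-f$, so $\|g_j\|_Q\le2\epsilon_j$. The claim follows from $e^y\le1+y+y^2/2$ for $y\le0$. For $j=0$ it follows from $\|F_0-1\|_Q\le2\epsilon_0$ and
\[
e^{\lambda\psi(x)}-1-\lambda\psi(x)\le\lambda^2(x-1)^2/2.
\]
When $x\le1$, this is the previous inequality. When $x>1$, the power series in $\lambda\le1$ bounds the left side by $\lambda^2(x-1-\log x)$, and $x-1-\log x\le(x-1)^2/2$.

By \eqref{eq:mgf}, $\E\exp\{k\lambda(\Qk-Q)g_j\}\le\exp(2k\lambda^2\epsilon_j^2)$. Let $W_j=0\vee\max_f(\Qk-Q)g_j$ and $s_j=h_0+\dots+h_j$. Then $W_j$ is a maximum of at most $1+N_0\cdots N_j\le e^{s_j^2}$ variables. Jensen's inequality, applied to $e^{k\lambda W_j}$ with $\lambda=s_j/(\epsilon_j\sqrt k)$, gives
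\[
\E W_j\le\frac{s_j^2}{k\lambda}+2\lambda\epsilon_j^2=\frac{3\epsilon_js_j}{\sqrt k}.
\]
This choice is admissible for $j=0$, since then $\lambda\le J/(r^2\sqrt k)\le1$. As $\sum_j\epsilon_js_j=2\sum_j\epsilon_jh_j\le4J$, the sum $W=\sum_jW_j$ has mean at most $12J/\sqrt k$. Finally $\psi(F_j)=g_0+\dots+g_j$, so
\[
\Qk\log f\le\Qk\psi(F_j)\le Q\psi(F_j)+W\le Q(f-1)+\epsilon_j+W.
\]
Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We use the standard peeling argument. Let $r_i=2^i\delta_n$ for $i\ge i_0$, where $i_0\ge1$ and $2^{(2-\alpha)i_0}\ge C$. By \eqref{eq:iso} and \eqref{eq:J}, Lemma \ref{chain} applies with radius $r_i$ to $\{a_D:D\in\cD_{n,r_i}\}$ under $P_0$, and to $\{b_D:D\in\cD_{n,r_i}\}$ under $P_\theta$. Adding the two conclusions and using \eqref{eq:drift}, we get
\[
\Pn\log a_D+\Pm\log b_D\le-\tfrac12d_\theta(D,D_\theta)^2+V_i\qquad\text{for all }D\in\cD_{n,r_i},
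\]
where $V_i\ge0$ and $\E V_i\le24C\,2^{\alpha i}\delta_n^2$. If $r_i/2<d_\theta(\hat D,D_\theta)\le r_i$, then \eqref{eq:basic} forces $V_i+R_n>r_i^2/8$. By Markov's inequality,
\[
P\bigl(d_\theta(\hat D,D_\theta)>r_{i_0}/2\bigr)\le P\bigl(R_n>4^{i_0}\delta_n^2/16\bigr)+384\,C\sum_{i\ge i_0}2^{-(2-\alpha)i}.
\]
The upper limit in $n$ of the right side tends to zero as $i_0\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{conc}}\label{app:conc}

Write $\kappa=n\varepsilon_n^2$. The denominator of \eqref{eq:post} is bounded as in \cite[Lemma 8.1]{ggv}. Let $Y$ be the average of $\log(p_\theta/p_0)$ under $\Pi_n$ conditioned on $B_n$. Then $P_0Y\ge-\varepsilon_n^2$ and $P_0Y^2\le\varepsilon_n^2$. By the inequalities of Jensen and Chebyshev,
\[
\int\Lambda_\theta\,d\Pi_n\ \ge\ \Pi_n(B_n)\,e^{n\Pn Y}\ \ge\ \Pi_n(B_n)\,e^{-2\kappa}
\]
with probability at least $1-1/\kappa$. Together with \eqref{c3}, this gives an event $G$ with $P(G)\to1$ on which
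\begin{equation}\label{eq:dom}
\Pi_n^\star(A)\le\frac{e^{2(1+\widetilde C_n)\kappa}}{\Pi_n(B_n)}\int_A\Lambda_\theta\,d\Pi_n\qquad\text{for all }A.
\end{equation}
Since $\E\Lambda_\theta\le1$, condition \eqref{c4} yields $\E[\Pi_n^\star(\Theta\setminus\Theta_n)\one_G]\to0$.

Let $S_j$ be the shell in \eqref{c2}. By \eqref{c1} with $\epsilon=3j\varepsilon_n$, it is a union of at most $e^\kappa$ sets $A$ of diameter at most $j\varepsilon_n/6$. Fix one of them. As $h^2$ is convex, any mixture $q$ of $\{p_\theta:\theta\in A\}$ lies within $j\varepsilon_n/6$ of each member of this family. Hence $h(q,p_0)\ge5j\varepsilon_n/6$ and
\[
\int\sqrt{q\,p_0}=1-\tfrac12h(q,p_0)^2\le e^{-25j^2\varepsilon_n^2/72}.
\]
Following \cite{walker}, put $I_i=\int_A\prod_{l\le i}(p_\theta/p_0)(X_l)\,d\Pi_n$. Then $I_{i+1}=I_i\cdot(q_i/p_0)(X_{i+1})$, where $q_i$ is such a mixture with weights determined by $X_1,\dots,X_i$. Conditioning successively gives
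\[
\E\sqrt{I_n}\le\sqrt{\Pi_n(A)}\;e^{-25j^2\kappa/72}.
\]
Now use $\Pi_n^\star(A)\le\sqrt{\Pi_n^\star(A)}$, then \eqref{eq:dom} and \eqref{c2}, and sum over the sets $A$. The result is
\[
\E[\Pi_n^\star(S_j)\one_G]\le\exp\Bigl\{\kappa\Bigl(2+\widetilde C_n+\frac{j^2}8-\frac{25j^2}{72}\Bigr)\Bigr\}
=\exp\Bigl\{\kappa\Bigl(2+\widetilde C_n-\frac{2j^2}9\Bigr)\Bigr\}.
\]
The shells with $j\ge\lfloor M_n\rfloor$ cover $\{\theta\in\Theta_n:h(\theta,\theta_0)>M_n\varepsilon_n\}$. For large $n$, all these $j$ satisfy $2+\widetilde C_n\le j^2/9$. Their total contribution is thus at most $\sum_{j\ge\lfloor M_n\rfloor}e^{-\kappa j^2/9}\to0$. Adding the contribution of $\Theta\setminus\Theta_n$ and $P(G^c)$ completes the proof. \qed

\end{document}
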